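\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}

\title{\textbf{The Helmholtz decomposition of a non-decaying vector field in a perturbed half space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Helmholtz decomposition of $BMO$ type vector fields which need not be square integrable. Above a Lipschitz graph of small slope, and in any sufficiently Reifenberg flat domain, we establish it in a space where $n-1$ potential flows along the wall replace the tangential constants. This space is optimal. In the plane the slope may be arbitrary. For $n\geq3$ smallness cannot be removed: there are a uniformly smooth graph of slope at most $2$ and a smooth vector field, tending to zero at infinity, which has no Helmholtz decomposition of polynomial growth.
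\end{abstract}

\section{Introduction}\label{intro}

The Helmholtz decomposition eliminates the pressure from the equations of an incompressible fluid. To treat flows of infinite energy, one needs it in a space containing $L^\infty$. For this purpose Giga and Gu introduced the space $vBMO$ of $BMO$ vector fields whose normal component has bounded averages near the boundary. They established its decomposition in the half space \cite{GG1} and in a bounded $C^3$ domain \cite{GG2}. In a half space with a small, compactly supported $C^3$ perturbation \cite{GG3}, and then in any uniformly $C^3$ domain \cite{GG4}, they treated $vBMO\cap L^2$ for $n\geq3$. The intersection with $L^2$, as in Farwig, Kozono and Sohr \cite{FKS}, is imposed to control the behavior at infinity. It excludes the non-decaying fields.

We ask what happens without it. For a small perturbation, which need be neither smooth nor compactly supported, we find the optimal space. For a large perturbation in dimension $n\geq3$, we show that the decomposition can fail in every space of fields of polynomial growth which contains $L^\infty$.

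Let $\Omega\subset\R^n$, $n\geq2$, be a domain with boundary $\Gamma$, and let $d_\Gamma$ be the distance from $\Gamma$. All vector fields are assumed square integrable on bounded subsets of $\Omega$. For an open ball $B\subset\R^n$ we set
\[
\|v\|_B:=\Big(\frac1{|B|}\int_{\Omega\cap B}|v|^2\,dx\Big)^{1/2},
\]
and we write $B_R=B_R(0)$. A field has \emph{polynomial growth} if $\|v\|_{B_R}=O(R^N)$ for some $N$.

A \emph{test function in} an open set $U\subset\R^n$ is a function $\varphi\in W^{1,2}_{loc}(\Omega)$ with $\nabla\varphi\in L^2(\Omega)$ which vanishes outside a compact subset of $U$. It need not vanish on $\Gamma$. A field $v$ is \emph{solenoidal in $U$} if $\int_\Omega v\cdot\nabla\varphi=0$ for all such $\varphi$. This is the weak form of $\operatorname{div}v=0$, $v\cdot\mathbf n=0$. A \emph{Helmholtz decomposition} is an identity $v=v_0+\nabla q$ with $v_0$ solenoidal in $\R^n$.

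A \emph{harmonic field in $U$} is a gradient on $\Omega\cap U$ which is solenoidal in $U$. We write $\cH(B)\subset L^2(\Omega\cap B)^n$ for the harmonic fields in a ball $B$, and $\cH$ for those in $\R^n$. The orthogonal projection of $L^2(\Omega)^n$ onto the gradients is denoted by $Q$.

For a finite dimensional space $\cK\subset\cH$ we set
\[
[v]_\cK:=\sup_{x\in\Gamma,\,r>0}\ \inf_{H\in\cK}\|v-H\|_{B_r(x)}
+\sup_{y\in\Omega}\ \inf_{H\in\cK}\Big(\|v-H\|_{B(y)}+[v-H]_{BMO(B(y))}\Big),
\]
where $B(y):=B_{d_\Gamma(y)/2}(y)$. Let $vBMO_\cK(\Omega)$ be the space of fields with $[v]_\cK<\infty$. It contains $L^\infty$. If $\Omega=\R^n_+$ and $\cK$ consists of the tangential constants, it is the space $vBMO^{\infty,\infty}(\R^n_+)$ of \cite{GG1}, by the John--Nirenberg inequality.

A perturbed half space is a domain $\R^n_h:=\{x=(x',x_n)\mid x_n>h(x')\}$. We say that $\Omega$ is \emph{$\delta$-flat} if $\Gamma\neq\emptyset$ and for every ball $B=B_r(x)$ with $x\in\Gamma$ there is a unit vector $\nu_B$ such that
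\[
B\cap\{y\mid(y-x)\cdot\nu_B>\delta r\}\subset\Omega\cap B\subset\{y\mid(y-x)\cdot\nu_B>-\delta r\}.
\]
This is Reifenberg's condition at all scales. It holds for $\R^n_h$ if $|\nabla h|\leq\delta$, and it allows fractal boundaries. Our main results are the following two theorems.

\begin{theorem}\label{small}
Let $\Omega\subset\R^n$, $n\geq2$, be $\delta$-flat with $\delta\leq\delta(n)$, or let $\Omega=\R^2_h$ with $h$ any Lipschitz function. Then there is a space $\cK\subset\cH$ of dimension $n-1$ such that every $v\in vBMO_\cK(\Omega)$ has a Helmholtz decomposition with
\[
[v_0]_\cK+[\nabla q]_\cK\leq C[v]_\cK .
\]
The decomposition in $vBMO_\cK(\Omega)$ is unique up to an element of $\cK$. The constant depends only on $n$ in the first case, and only on $\|h'\|_\infty$ in the second.
\end{theorem}

\begin{theorem}\label{large}
Let $n\geq3$. There are $h\in C^\infty(\R^{n-1})$, $f\in C^\infty(\R^n)^n$ and $\gamma>0$ with
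\begin{gather*}
|\nabla h|\leq2,\qquad \lim_{|x'|\to\infty}\nabla^jh(x')=0\quad(j\geq2),\\
|\nabla^jf(x)|\leq C_j(1+|x|)^{-\gamma-j}\quad(j\geq0),
\end{gather*}
such that in every Helmholtz decomposition $f=f_0+\nabla q$ in $\R^n_h$, neither $f_0$ nor $\nabla q$ has polynomial growth.
\end{theorem}

The domain in Theorem \ref{large} is uniformly $C^\infty$, so the theorem of \cite{GG4} applies to it. Hence the $L^2$ assumption there cannot be dropped, or replaced by $L^p$ with large $p$, even if one accepts an arbitrary polynomial loss. This is much stronger than the classical failure of the $L^p$ decomposition in sector-like domains \cite{MB}, where a decomposition of polynomial growth still exists. We do not determine the critical slope separating the two theorems.

The proof of Theorem \ref{small} starts from a seminorm which makes sense in every domain:
\[
D_B(v):=\inf_{w\in\cH(B)}\|v-w\|_B,\qquad[v]_*:=\sup_BD_B(v).
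\]
It satisfies $[v]_*\leq\|v\|_\infty$ and vanishes on $\cH$. Modulo $\cH$, the decomposition holds without any uniformity of the domain.

\begin{theorem}[Decomposition modulo harmonic fields]\label{general}
Assume that for every $r>0$ the bounded components of $\Omega\setminus\overline{B_r}$ have bounded union. This is the case if $\Omega$ is locally Lipschitz or uniform. Then every field $v$ has a Helmholtz decomposition, unique up to an element of $\cH$, and
\[
D_B(v_0)^2+D_B(\nabla q)^2=D_B(v)^2\quad\text{for every ball }B.
\]
In particular, $[v_0]_*\leq[v]_*$ and $[\nabla q]_*\leq[v]_*$.
\end{theorem}

Uniform domains are recalled in subsection \ref{sub:uniform}. They include all Lipschitz graph domains. In such a domain the choice of $[\cdot]_*$ is forced. Let us call a seminorm \emph{of $BMO$ type} if it has the form $N=\sup_BN_B$, where the $N_B$ are seminorms with $N_B(v)\leq C\|v\|_B$. The seminorms of $BMO$ and $vBMO$ are examples, as are $[\cdot]_\cK$ and $[\cdot]_*$ up to equivalence.

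\begin{theorem}[Optimality]\label{optimal}
Let $\Omega$ be an unbounded uniform domain. For every $v\in L^2(\Omega)^n$ and every ball $B$ there is a bounded field $f$ with bounded support such that
\[
\|f\|_\infty+\|v-Qf\|_B\leq C(\Omega)[v]_* .
\]
Consequently, a seminorm $N$ of $BMO$ type satisfies $N(Qf)\leq C\|f\|_\infty$ for all such $f$ if and only if $N(v)\leq C'[v]_*$ for all $v\in L^2(\Omega)^n$.
\end{theorem}

The space $\cH$ contains rapidly growing fields, so the real problem is to select a good representative. We do this by a boundary Harnack principle for the Neumann problem: at every boundary point, the leading term of a harmonic field is a combination of the same $n-1$ flows.

\begin{lemma}[Boundary Harnack principle]\label{BHP}
Let $0<\varepsilon<\alpha<1$ and let $\Omega$ be $\delta$-flat with $\delta\leq\delta(n,\alpha,\varepsilon)$. There are $C=C(n,\alpha,\varepsilon)$ and a space $\cK\subset\cH$ of dimension $n-1$ such that the following holds for $x\in\Gamma$ and $R>0$.
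\begin{enumerate}
\item[(i)] For every $w\in\cH(B_R(x))$ there is $H\in\cK$ with
\[
\|w-H\|_{B_r(x)}\leq C(r/R)^\alpha\|w\|_{B_R(x)}\quad\text{for all }r\leq R.
\]
\item[(ii)] For $H\in\cK\setminus\{0\}$ and $r\leq R$,
\[
C^{-1}(r/R)^\varepsilon\leq\|H\|_{B_r(x)}/\|H\|_{B_R(x)}\leq C(R/r)^\varepsilon.
\]
\end{enumerate}
If $\Omega=\R^2_h$ with $h$ Lipschitz, then (i) holds for a space $\cK$ of dimension one, with $\alpha>0$ and $C$ depending on $\|h'\|_\infty$.
\end{lemma}

One cannot keep the constants in place of $\cK$, even for the wall $x_n=\delta\sin x_1$.

\begin{corollary}\label{wavy}
Let $h$ be non-constant and periodic with respect to a lattice, with $|\nabla h|\leq\delta(n)$. Then some bounded field has no Helmholtz decomposition in $\R^n_h$ with $\nabla q\in BMO(\R^n_h)$.
\end{corollary}

Lemma \ref{BHP} rests on the gap between harmonic functions of degree one and of degree two in the half space. In the right-angled wedge $\{x_n>|x_1|\}$, $n\geq3$, one of the modes of degree one has moved across this gap. To prove Theorem \ref{large}, we let the domain pass through a sequence of wedges as $|x|$ increases, and we use such crossings to turn a slowly decaying multipole into one of arbitrarily high order. All slower multipoles have to be cancelled exactly. We achieve this by small bumps, using Hadamard's variational formula and Brouwer's theorem. The result is a solution of the dual problem which decays so fast that no harmonic field of moderate growth detects it, but which has a huge pairing with $f$.

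Several ideas are borrowed. Approximation by special solutions in place of constants goes back to Avellaneda and Lin \cite{AL}. The construction of $\cK$ resembles the transformation theorem of Cheeger, Jiang and Naber \cite{CJN}. Maz'ya and McOwen \cite{MM} describe Neumann solutions at a single boundary point by a dynamical system, under a square Dini condition. The seminorm $[\cdot]_*$ is in the spirit of the operator-adapted spaces of \cite{DY,AMR}, and the existence proof in Theorem \ref{general} is Malgrange's argument \cite{Ma}. Transferring a solution from one mode to another by varying the coefficients is due to Pli\'s \cite{Pl}; a recent version for slowly changing cones is in \cite{Fr}. Turaev \cite{Tu} used eigenvalue crossings to raise the level of a quantum state. Here the operator is the Laplacian and only the boundary is at our disposal.

In Section \ref{sec:mod} we prove Theorems \ref{general} and \ref{optimal}. Section \ref{sec:BHP} is devoted to Lemma \ref{BHP}, from which we deduce Theorem \ref{small} and Corollary \ref{wavy} in Section \ref{sec:small}. Section \ref{sec:large} contains the proof of Theorem \ref{large} and can be read independently.

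\section{Decomposition modulo harmonic fields}\label{sec:mod}

\subsection{Inequalities in a uniform domain}\label{sub:uniform}

A domain is \emph{uniform} if any two of its points $y,y'$ are joined in it by a curve of length at most $C|y-y'|$ along which $d_\Gamma(z)\geq C^{-1}\min(|z-y|,|z-y'|)$. For small $\delta$, a $\delta$-flat domain is unbounded and uniform with an absolute constant \cite{LMS}.

Let $\Omega$ be unbounded and uniform. There is $\Lambda\geq1$ such that, for balls $B$ centered in $\overline\Omega$,
\begin{equation}\label{SP}
|\Omega\cap B|\geq C^{-1}|B|,\qquad
\inf_c\|\varphi-c\|_{L^{n/(n-1)}(\Omega\cap B)}\leq C\|\nabla\varphi\|_{L^1(\Omega\cap\Lambda B)};
\end{equation}
see \cite{BS,HK}. The constants depend only on $n$ and the uniformity constant. Letting $B$ exhaust $\R^n$, we see that if $\nabla\varphi\in L^1(\Omega)$, then $\|\varphi-c\|_{n/(n-1)}\leq C\|\nabla\varphi\|_1$ for some $c$. Here $c=0$ if $\varphi$ vanishes off a set of finite measure. Applying this to the truncations of $|\varphi-c|$ gives
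\[
\sum_{k\in\mathbf Z}2^k\big|\{|\varphi-c|>2^k\}\big|^{(n-1)/n}\leq C\|\nabla\varphi\|_1 .
\]
Since $\int_E|x-x_0|^{-1}dx\leq C|E|^{(n-1)/n}$, we obtain the Hardy inequality
\begin{equation}\label{Hardy}
\int_\Omega\frac{|\varphi-c|}{|x-x_0|}\,dx\leq C\|\nabla\varphi\|_1 .
\end{equation}
The Sobolev inequality for test functions also gives, by Moser's iteration,
\begin{equation}\label{Moser}
\sup_{\Omega\cap B}|u|\leq\frac C{|B|}\int_{\Omega\cap2B}|u|\,dx\quad\text{if }\nabla u\in\cH(2B).
\end{equation}
By \eqref{SP} and \eqref{Moser}, for a ball $B$ of radius $r$ centered in $\overline\Omega$,
\begin{equation}\label{osc}
\inf_c\sup_{\Omega\cap B}|u-c|\leq Cr\|\nabla u\|_{2\Lambda B}\quad\text{if }\nabla u\in\cH(2\Lambda B).
\end{equation}

\subsection{Existence of a decomposition}

\begin{proof}[Proof of Theorem \ref{general}]
We first check the assumption in the two cases mentioned. If $\Omega$ is locally Lipschitz, only finitely many components of $\Omega\setminus\overline{B_r}$ meet $\partial B_{2r}$, which suffices. If $\Omega\neq\R^n$ is uniform, the curve joining two sufficiently remote points avoids $\overline{B_r}$, because $d_\Gamma$ is bounded there.

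For a ball $B$ we have the orthogonal sum
\begin{equation}\label{orth}
L^2(\Omega\cap B)^n=\mathcal T(B)\oplus\cH(B)\oplus\mathcal Z(B).
\end{equation}
Here $\mathcal T(B)$ is the closure of the gradients of test functions in $B$, and $\mathcal Z(B)$ is the orthogonal complement of all gradients. In any decomposition, $v_0\perp\mathcal T(B)$ and $\nabla q\perp\mathcal Z(B)$. This gives the identity for $D_B$. Uniqueness up to $\cH$ is immediate. It remains to prove existence, and we may assume that $\Omega$ is unbounded.

Given $r$, choose $R=R(r)>r+1$ so that $B_{R-1}$ contains the bounded components of $\Omega\setminus\overline{B_r}$. We claim that for $R'>R$, every $w=\nabla u\in\cH(B_R)$ is a limit in $L^2(\Omega\cap B_r)$ of elements of $\cH(B_{R'})$.

Let $a\in L^2(\Omega\cap B_r)^n$, extended by zero, be orthogonal to $\cH(B_{R'})$. By \eqref{orth}, $a=\nabla\varphi+z$ in $\Omega$, where $\varphi$ and $z$ vanish outside $B_{R'}$ and $z$ is orthogonal to all $L^2$ gradients. In $\Omega\setminus\overline{B_r}$ we have $\nabla\varphi=-z$, so $\varphi$ is harmonic there. By analyticity it vanishes on each unbounded component. Thus $\varphi$ and $z$ vanish outside $B_{R-1}$, and $\int w\cdot\nabla\varphi=0$. Let $\eta\in C_c^\infty(B_R)$ equal $1$ on $B_{R-1}$, and let $u_k$ be the truncation of $u$ at height $k$. Then $\int z\cdot w=\lim\int z\cdot\nabla(\eta u_k)=0$. Hence $a\perp w$, and the claim follows.

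Call a gradient $g$ on $\Omega\cap B$ a solution in $B$ if $v-g$ is solenoidal in $B$. The projection of $v$ onto $\mathcal T(B)$ is a solution, and two solutions differ by an element of $\cH(B)$. Set $R_1=1$ and $R_{k+1}=R(R_k)$. By the claim we can choose solutions $g_k$ in $B_{R_{k+1}}$ inductively so that
\[
\|g_{k+1}-g_k\|_{L^2(\Omega\cap B_{R_k})}\leq2^{-k}.
\]
Their limit is orthogonal to the divergence free fields in $C_c^\infty(\Omega)^n$, so it is a gradient $\nabla q$. The field $v-\nabla q$ is solenoidal in $\R^n$.
\end{proof}

\subsection{Optimality of the seminorm}

\begin{proposition}\label{Green}
Let $\Omega$ be unbounded and uniform, $x_0\in\overline\Omega$ and $B=B_r(x_0)$. Let $a\in L^2(\Omega\cap B)^n$ satisfy $Qa\in L^1(\Omega)$. There are numbers $m_j\geq0$ with $\sum_{j\geq1}m_j\leq C\|Qa\|_1$ such that
\[
\Big|\int a\cdot w\Big|\leq m_j\|w\|_{2^{j+2}\Lambda B}\quad\text{for all }w\in\cH(2^{j+2}\Lambda B).
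\]
\end{proposition}

\begin{proof}
Write $Qa=\nabla\psi$, normalized so that \eqref{Hardy} holds with $c=0$. By \eqref{osc}, $w=\nabla u$ with $|u|\leq C2^jr\|w\|_{2^{j+2}\Lambda B}$ in $2^{j+1}B$. Take $\eta\in C_c^\infty(2^{j+1}B)$ with $\eta=1$ on $2^jB$ and $|\nabla\eta|\leq C(2^jr)^{-1}$. We have
\[
\int a\cdot w=\int\nabla\psi\cdot\nabla(\eta u),\qquad\int\nabla u\cdot\nabla(\eta\psi)=0 .
\]
Subtracting, we get $\int a\cdot w=\int(u\nabla\psi-\psi\nabla u)\cdot\nabla\eta$.

Let $A_j:=\Omega\cap2^{j+2}B\setminus2^{j-1}B$. Since $\nabla\psi$ is a harmonic field outside $\overline B$, \eqref{Moser} gives $|\psi|\leq C(2^jr)^{-n}\int_{A_j}|\psi|$ on the support of $\nabla\eta$. The asserted estimate therefore holds with
\[
m_j:=C\int_{A_j}\Big(|\nabla\psi|+\frac{|\psi|}{|x-x_0|}\Big)dx .
\]
The sum of these numbers is controlled by \eqref{Hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
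We may assume that $[v]_*<\infty$ and, enlarging $B$, that it is centered in $\overline\Omega$. Set $U_j:=2^{j+2}\Lambda B$ and let $w_j$ be the orthogonal projection of $v$ onto $\cH(U_j)$. Then $\|w_j-w_{j+1}\|_{U_j}\leq C[v]_*$, and $\|w_j\|_{U_j}\to0$ because $v\in L^2$. On $B$ we write
\[
v=(v-w_1)+\sum_{j=1}^{J-1}(w_j-w_{j+1})+w_J .
\]
We apply Proposition \ref{Green} and let $J\to\infty$. For every $a\in L^2(\Omega\cap B)^n$ this gives
\[
\Big|\int a\cdot v\Big|\leq C[v]_*\big(|B|^{1/2}\|a\|_2+\|Qa\|_1\big),
\]
whenever the last norm is finite. The bracket is the support function of the symmetric convex set
\[
\mathcal C:=\{(Qf)|_{\Omega\cap B}+g\mid\|f\|_\infty\leq1,\ f\text{ has bounded support},\ \|g\|_B\leq1\}.
\]
By the Hahn--Banach theorem, $v\in C[v]_*\overline{\mathcal C}$. As $\mathcal C$ is a neighborhood of zero, $\overline{\mathcal C}\subset2\mathcal C$. This proves the first assertion.

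The inequality $N_B(v)\leq N(Qf)+C\|v-Qf\|_B$ gives one implication of the second assertion. The other follows from $[Qf]_*\leq[f]_*\leq\|f\|_\infty$.
\end{proof}

\section{Boundary Harnack principle for the Neumann problem}\label{sec:BHP}

\subsection{Approximation at one scale}

Let $\Omega$ be $\delta$-flat with $\delta$ small. In this subsection and the next, all balls are centered on $\Gamma$. We set $T_B:=\nu_B^\perp$. By the definition of flatness, $|e|/2\leq\|e\|_B\leq|e|$ for constant vectors $e$, and
\begin{equation}\label{tilt}
|\nu_B-\nu_{B'}|\leq C\delta r/r'\quad\text{if }B'\subset B\text{ have radii }r',r.
\end{equation}

\begin{proposition}\label{one}
There are $C_0,\theta_0>0$ depending only on $n$ with the following properties, provided that $\theta\leq\theta_0$ and $\delta\leq\delta(n,\theta)$.
\begin{enumerate}
\item[(i)] If $e\in T_B$, then $D_B(e)\leq C_0\delta^{1/2}|e|$.
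\item[(ii)] If $w\in\cH(B)$, there is $e\in T_B$ with $|e|\leq C_0\|w\|_B$ and $\|w-e\|_{\theta B}\leq C_0\theta\|w\|_B$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $B=B_1$ and $\nu_B=e_n$.

(i) For a test function $\varphi$ in $B$, the integral of $e\cdot\nabla\varphi$ over $B\cap\{x_n>\delta\}$ vanishes. The rest of $\Omega\cap B$ has measure at most $C\delta$. Hence the projection of $e$ onto $\mathcal T(B)$ has norm at most $C\delta^{1/2}|e|$. Since $e$ is a gradient, (i) follows from \eqref{orth}.

(ii) Let $\Omega_k$ be $\delta_k$-flat with $\delta_k\to0$, and let $\nabla u_k$ be harmonic fields with $\|\nabla u_k\|_B=1$. Set $\rho:=1/(2\Lambda)$. By \eqref{osc} we may assume $|u_k|\leq C$ in $\Omega_k\cap B_\rho$. Along a subsequence, $u_k$ converges locally uniformly in $B_\rho^+:=B_\rho\cap\R^n_+$ to a function $u$. In $L^2(B_\rho)$ we then have
\[
1_{\Omega_k}u_k\to1_{B_\rho^+}u\ \text{ strongly},\qquad1_{\Omega_k}\nabla u_k\rightharpoonup1_{B_\rho^+}\nabla u\ \text{ weakly}.
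\]
Thus $u$ satisfies the Neumann condition weakly, and its even extension is harmonic and bounded by $C$. For $\zeta\in C_c^\infty(B_\rho)$,
\[
\int_{\Omega_k}\zeta|\nabla u_k|^2=-\int_{\Omega_k}u_k\nabla u_k\cdot\nabla\zeta
\ \to\ -\int_{B_\rho^+}u\nabla u\cdot\nabla\zeta=\int_{B_\rho^+}\zeta|\nabla u|^2 .
\]
Hence the gradients converge strongly in $B_{\rho/2}$. The vector $e=\nabla u(0)$ lies in $T_B$ and satisfies $|e|\leq C$ and $\limsup\|\nabla u_k-e\|_{\theta B}\leq C\theta$ for $\theta\leq\rho/2$. Here $C$ depends only on $n$, so (ii) follows by contradiction with $C_0\geq2C$.
\end{proof}

\subsection{Construction of the flows along a flat wall}

\begin{proof}[Proof of Lemma \ref{BHP} for a flat domain]
For $w\in\cH(B)$, let $e_B(w)$ be the constant vector in $T_B$ which is closest to $w$ in $L^2(\Omega\cap B)$. It is linear in $w$. Set
\[
m_B:=|e_B(w)|,\qquad s_B:=\|w-e_B(w)\|_B .
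\]
By Proposition \ref{one} (i), $w=w_1+w_2$ with $w_1,w_2\in\cH(B)$ and
\[
\|w_1-e_B(w)\|_B\leq C_0\delta^{1/2}m_B,\qquad\|w_2\|_B\leq s_B+C_0\delta^{1/2}m_B .
\]
Applying (ii) to $w_2$, we find $e\in T_B$ with $|e|\leq C_0\|w_2\|_B$ and
\[
\|w-e_B(w)-e\|_{\theta B}\leq C_0\theta\|w_2\|_B+C_0\theta^{-n/2}\delta^{1/2}m_B .
\]
We project $e_B(w)+e$ onto $T_{\theta B}$ and use \eqref{tilt}. If $\delta$ is small in terms of $\theta$, the result is
\begin{equation}\label{step}
s_{\theta B}\leq C_1\theta s_B+\eta m_B,\qquad|m_{\theta B}-m_B|\leq C_1s_B+\eta m_B,
\end{equation}
where $C_1=C_1(n)$ and $\eta=C(n,\theta)\delta^{1/2}\geq C_0\delta^{1/2}$.

We fix $\theta$ with $C_1\theta\leq1/4$ and $2C_0\theta\leq\theta^\alpha$, and then take $\delta$ small. If $\kappa\geq4\eta$ and $C_1\kappa+\eta\leq1/2$, then \eqref{step} gives
\begin{equation}\label{cone}
s_B\leq\kappa m_B\quad\Longrightarrow\quad s_{\theta B}\leq\kappa m_{\theta B},\quad|m_{\theta B}-m_B|\leq(C_1\kappa+\eta)m_B .
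\end{equation}

Assume $0\in\Gamma$ and set $U_j:=B_{\theta^{-j}}$. Let $E_j$ be the orthogonal projection of $T_{U_j}$ onto $\cH(U_j)$. By Proposition \ref{one} (i), it has dimension $n-1$ and its elements satisfy $s_{U_j}\leq4\eta m_{U_j}$. By \eqref{cone} they also satisfy
\begin{equation}\label{Ej}
s_{U_i}\leq4\eta m_{U_i},\qquad m_{U_i}\leq2^im_{U_0}\qquad(0\leq i\leq j).
\end{equation}
Thus $e_{U_0}:E_j\to T_{U_0}$ is bijective, and the inverse maps are bounded in $L^2$ on each bounded set as $j\to\infty$. A subsequence of them converges weakly to an injective linear map $T_{U_0}\to\cH$. We define $\cK$ to be its range. Since $m_B$ is weakly continuous and $s_B$ is weakly lower semicontinuous, the elements of $\cK$ satisfy \eqref{Ej} for all $i$.

Let $B$ be any ball centered on $\Gamma$. For large $j$ there is $i\geq0$ such that $B':=\theta^{-i}B$ lies in $U_j$ and has radius at least $\theta^{1-j}/2$. By \eqref{Ej} and \eqref{tilt}, the elements of $\cK$ satisfy $s_{B'}\leq\kappa m_{B'}$ with $\kappa=C(n,\theta)\eta\geq4\eta$. Applying \eqref{cone} $i$ times, we conclude that
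\begin{equation}\label{everywhere}
\|H-e_B(H)\|_B\leq\kappa|e_B(H)|\quad\text{for all }H\in\cK\text{ and all }B.
\end{equation}
Moreover $m_{\theta B}/m_B\in[\theta^\varepsilon,\theta^{-\varepsilon}]$ for $H\neq0$ if $\delta$ is small. This proves (ii).

If $e_B(H)=0$, then $H$ vanishes on $\Omega\cap B$ by \eqref{everywhere}, and hence everywhere by analyticity. So $e_B:\cK\to T_B$ is bijective for every $B$. Given $w\in\cH(B)$, take $e$ from Proposition \ref{one} (ii), and choose $H\in\cK$ so that $e_{\theta B}(H)$ is the projection of $e$ onto $T_{\theta B}$. By \eqref{tilt} and \eqref{everywhere},
\[
\|w-H\|_{\theta B}\leq C_0(\theta+C\delta/\theta+\kappa)\|w\|_B\leq\theta^\alpha\|w\|_B .
\]
Iterating, we find $H_j\in\cK$ with $H_0=0$ and $\|w-H_j\|_{\theta^jB}\leq\theta^{j\alpha}\|w\|_B$. By (ii), for $i\geq j$,
\[
\|H_{i+1}-H_i\|_{\theta^jB}\leq C\theta^{i\alpha-(i-j)\varepsilon}\|w\|_B .
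\]
Hence $H_i$ converges to some $H\in\cK$, and $\|w-H\|_{\theta^jB}\leq C\theta^{j\alpha}\|w\|_B$ for all $j$. This proves (i).
\end{proof}

\subsection{The two-dimensional case}

\begin{proof}[Proof of Lemma \ref{BHP} for $\R^2_h$]
Let $F$ map $\Omega$ conformally onto the upper half plane, with $F(\infty)=\infty$. Let $\cK$ be spanned by $\nabla\operatorname{Re}F$. Given $x\in\Gamma$, we add a real constant so that $F(x)=0$, and set $\ell(r):=\sup_{\Omega\cap B_r(x)}|F|$.

The map $F$ extends quasiconformally to the plane \cite{Ah}, so it is quasisymmetric. Thus $F(\Omega\cap B_r(x))$ contains the upper half disc of radius $c\ell(r)$. The domain lies in a sector with vertex $x$ and opening $\pi/\beta:=\pi+2\arctan\|h'\|_\infty$, where $\beta>1/2$. The maximum principle in this sector, applied to the zero extension of $\operatorname{Im}F$, gives $\ell(r)\leq C(r/R)^\beta\ell(R)$.

By conformal invariance and reflection, $w\in\cH(B_R(x))$ equals $\nabla\operatorname{Re}G(F)$ where $|F|<c\ell(R)$. Here $G$ is holomorphic in the disc of radius $c\ell(R)$ and real on the real axis, and $\|G'\|_2\leq CR\|w\|_{B_R(x)}$. Set $H:=G'(0)\nabla\operatorname{Re}F$. For small $r/R$, Cauchy's estimate for $G''$ gives
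\[
\|w-H\|_{B_r(x)}\leq C\,\frac Rr\,\frac{\ell(r)^2}{\ell(R)^2}\|w\|_{B_R(x)}\leq C(r/R)^{2\beta-1}\|w\|_{B_R(x)} .
\]
The remaining $r$ are covered by $\|H\|_{B_R(x)}\leq C|G'(0)|\ell(R)/R\leq C\|w\|_{B_R(x)}$.
\end{proof}

\section{Decomposition in a half space with small perturbation}\label{sec:small}

Let $\Omega$ be as in Theorem \ref{small}, with $0\in\Gamma$, and let $\cK$ be given by Lemma \ref{BHP}. In the flat case we take $\alpha=1/2$ and $\varepsilon=1/4$.

\subsection{Choice of a representative}

\begin{proposition}\label{ident}
\begin{enumerate}
\item[(i)] $[v]_*\leq C[v]_\cK$.
\item[(ii)] If $[v]_*<\infty$, there is $w\in\cH$ with $[v-w]_\cK\leq C[v]_*$.
\item[(iii)] If $w\in\cH$ and $\inf_{H\in\cK}\|w-H\|_{B_R}=o(R^\alpha)$, then $w\in\cK$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $B=B_r(y)$ meet $\Omega$. If $y\in\Omega$ and $r\leq d_\Gamma(y)/2$, then $H+c\in\cH(B)$ for $H\in\cK$ and $c\in\R^n$, and we use the John--Nirenberg inequality. Otherwise $B$ lies in a ball of radius $3r$ centered on $\Gamma$.

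(ii) Let $M:=[v]_*$. Subtract from $v$ an element of $\cH(B_R)$ to obtain $v_R$ with $\|v_R\|_{B_R}\leq M$. Let $B=B_r(x)$ with $x\in\Gamma\cap B_{R/2}$ and $r\leq R/2$, and let $2^Jr\in(R/4,R/2]$. Choose $w_j\in\cH(2^jB)$ with $\|v_R-w_j\|_{2^jB}\leq CM$ for $j\leq J$, taking $w_J=0$. On $B$,
\begin{equation}\label{tele}
v_R=(v_R-w_0)+\sum_{j<J}(w_j-w_{j+1}),\qquad\|w_j-w_{j+1}\|_{2^jB}\leq CM .
\end{equation}
By Lemma \ref{BHP} (i), the $j$-th summand is within $C2^{-j\alpha}M$ of $\cK$ in the norm $\|\cdot\|_B$. Therefore
\begin{equation}\label{bdry}
\|v_R-H\|_B\leq CM\quad\text{for some }H\in\cK .
\end{equation}

Next let $y\in\Omega$, with $R$ large. Apply \eqref{bdry} with $x$ a nearest boundary point and $r=2d_\Gamma(y)$. For a ball $B'\subset B(y)$, repeat \eqref{tele} for $v_R-H$, stopping at a radius in $(d_\Gamma(y)/4,d_\Gamma(y)/2]$. The components of the summands are now harmonic functions in full balls. So the $j$-th summand is within $C2^{-j}M$ of a constant in the norm $\|\cdot\|_{B'}$. Thus
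\begin{equation}\label{inter}
\|v_R-H\|_{B(y)}+[v_R-H]_{BMO(B(y))}\leq CM .
\end{equation}

Subtracting an element of $\cK$, we may assume $\|v_R\|_{B_1}\leq CM$. Since $\|\cdot\|_{B_1}$ is a norm on the finite dimensional space $\cK$, \eqref{bdry} shows that $v_R$ is bounded in $L^2$ on each bounded set as $R\to\infty$. Let $\tilde v$ be a weak limit. Then $v-\tilde v\in\cH$. For fixed $B$ or $y$, the fields $H$ in \eqref{bdry} and \eqref{inter} stay bounded, so both estimates pass to $\tilde v$.

(iii) By Lemma \ref{BHP} (i), $\inf_H\|w-H\|_{B_1}\leq CR^{-\alpha}\inf_H\|w-H\|_{B_R}\to0$. Hence $w$ agrees with an element of $\cK$ on $\Omega\cap B_1$, and so everywhere.
\end{proof}

By (ii) and (iii), $[v]_\cK$ and $[v]_*$ are equivalent for $v\in L^2$. Thus $[\cdot]_\cK$ is optimal in the sense of Theorem \ref{optimal}.

\begin{proof}[Proof of Theorem \ref{small}]
Theorem \ref{general} and Proposition \ref{ident} (i) give a decomposition with $[\nabla q]_*\leq C[v]_\cK$. By (ii), after moving an element of $\cH$ from $\nabla q$ to $v_0$, we have $[\nabla q]_\cK\leq C[v]_\cK$. The estimate for $v_0=v-\nabla q$ follows. Uniqueness up to $\cK$ follows from (iii).
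\end{proof}

\subsection{A periodic wall}

\begin{proof}[Proof of Corollary \ref{wavy}]
Let $P$ be the part of $\Omega=\R^n_h$ over a period cell. For $e\perp e_n$ there is a periodic $\chi$ with $\nabla\chi\in L^2(P)$ such that
\[
\int_P\nabla\chi\cdot\nabla\varphi=-\int_{P\cap\{x_n<\max h\}}e\cdot\nabla\varphi
\]
for all periodic $\varphi$ with $\nabla\varphi\in L^2(P)$. The field $e+\nabla\chi$ lies in $\cH$ and has bounded averages on large balls. By Proposition \ref{ident} (iii), these fields make up $\cK$. They cannot all be constant, since a constant harmonic field is tangent to $\Gamma$. Fix $H\in\cK$ and a bounded field $a$ of mean zero, supported in a ball in $\Omega$, with $\int a\cdot H\neq0$.

Let $a_j$ be translates of $a$ by periods tending to infinity. For $f\in L^\infty$ set
\[
\ell_j(f):=\int\nabla q\cdot(a-a_j),
\]
with $\nabla q$ from Theorem \ref{small}. Since $a-a_j\perp\cK$, this is a bounded linear functional on $L^\infty$. By Proposition \ref{ident} (iii), any decomposition with $\|\nabla q\|_{B_R}=O(\log R)$ gives the same value. This growth holds if $\nabla q\in BMO(\Omega)$, because such a field extends to $BMO(\R^n)$ \cite{Jo}.

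Suppose that every bounded $f$ has a decomposition with $\nabla q\in BMO(\Omega)$. Then $\sup_j|\ell_j(f)|<\infty$ for each $f$, so $\sup_j\|\ell_j\|<\infty$ by the uniform boundedness principle. If $f$ has bounded support, we may take $\nabla q=Qf$, and then $\ell_j(f)\to\int f\cdot Qa$. Hence $Qa\in L^1$. Proposition \ref{Green} now gives $|\int a\cdot H|\leq Cm_j\to0$, a contradiction.
\end{proof}

\section{A perturbed half space without a decomposition of polynomial growth}\label{sec:large}

In this section $n\geq3$ and $2^*:=2n/(n-2)$. Let $\cG$ be the set of functions $h$ on $\R^{n-1}$ with $h(0)=0$ and Lipschitz constant less than $2$.

Let $h\in\cG$. By flattening and even reflection, every $L^2$ gradient on $\R^n_h$ has a potential $\psi$ with $\|\psi\|_{2^*}\leq C(n)\|\nabla\psi\|_2$, and gradients of functions in $C_c^\infty(\R^n)$ are dense among them. For $a\in L^2(\R^n)^n$, we denote by $\psi[h,a]$ this potential of $Q(a|_{\R^n_h})$, extended by zero. If $h_k\to h$ locally uniformly in $\cG$ and $a_k\to a$ in $L^2$, then
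\begin{equation}\label{stab}
\psi[h_k,a_k]\rightharpoonup\psi[h,a]\quad\text{weakly in }L^{2^*}(\R^n).
\end{equation}
Indeed, the potentials and their gradients, extended by zero, are bounded. Any weak limit vanishes outside $\R^n_h$ and satisfies $\int_{\R^n_h}(\nabla\psi-a)\cdot\nabla\varphi=0$ for all $\varphi\in C_c^\infty(\R^n)$.

\subsection{Multipoles in a wedge}

For $\tau\in[0,1]$, let $W_\tau:=\{x_n>\tau|x_1|\}$. Its opening is $\omega=\pi-2\arctan\tau\in[\pi/2,\pi]$. We use polar coordinates $(\rho,\vartheta)$, $0<\vartheta<\omega$, in the $(x_1,x_n)$ plane, and set $z:=(x_2,\dots,x_{n-1})$. For integers $j,l\geq0$ and a monomial $P(z)$ of degree $l$, consider
\begin{equation}\label{modes}
\rho^\nu\cos(\nu\vartheta)\sum_{k\geq0}\frac{(-\rho^2/4)^k\Delta_z^kP(z)}{k!\,(\nu+1)\cdots(\nu+k)},\qquad\nu=j\pi/\omega .
\end{equation}
This function is harmonic, satisfies the Neumann condition, and is homogeneous of degree
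\[
j\pi/\omega+l .
\]
We call it a mode of type $(j,l)$. It is $C^1$ on $\overline{W_\tau}$: it is a polynomial if $\tau=0$, and otherwise $\nu=0$ or $\nu>1$.

On the unit sphere $\rho^2=1-|z|^2$. For fixed $j$, the sums in \eqref{modes} with $l\leq N$ are therefore polynomials in $z$ of degree at most $N$. They are linearly independent, since different $l$ give different eigenvalues on the sphere. By counting, they span all such polynomials. Hence the modes are complete in $L^2(W_\tau\cap\partial B_1)$.

We orthonormalize the modes of each type in a fixed order and discard the constant. This gives functions $u_i^\tau$ of degree $\lambda_i(\tau)>0$, which are orthonormal on $W_\tau\cap\partial B_1$ and depend continuously on $\tau$. The corresponding multipoles are
\[
Y_i^\tau:=|x|^{2-n-2\lambda_i(\tau)}u_i^\tau .
\]
Suppose that $h=\tau|x_1|$ for large $|x'|$ and that $a$ has bounded support. Separation of variables gives
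\begin{equation}\label{expand}
\psi[h,a]=\sum_ic_iY_i^\tau\quad\text{for large }|x|.
\end{equation}
The term $|x|^{2-n}$ is absent because the flux through large spheres is zero.

A \emph{state} is a pair $(\tau,b)$, where $b=(b_i)$ is a unit vector supported on a set of the form $\{i\mid\lambda_i(\tau)=\lambda\}$. We call $\lambda$ its degree and $Y=\sum b_iY_i^\tau$ its multipole. Convergence of states means convergence of $\tau$ and $b$, with the supports of $b$ in a fixed finite set.

\begin{proposition}\label{indep}
Let $Y$ be the multipole of a state $(\tau,b)$. The functions $\nabla Y\cdot\nabla u_i^\tau$ are linearly independent on $\partial W_\tau\cap\{1<|x|<2,\ \rho>0\}$.
\end{proposition}

\begin{proof}
Functions of different homogeneity are independent along rays. So it suffices to show that $\nabla Y\cdot\nabla u\not\equiv0$ on $\partial W_\tau\setminus\{0\}$ when $u\neq0$ is a combination of modes of one degree $\mu>0$.

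Both $Y$ and $u$ are analytic up to the open faces. Neither vanishes on an open part of a face, since its Cauchy data would then vanish. If $\lambda$ is the degree of the state, the function $|Y|^\mu|u|^{n-2+\lambda}$ is homogeneous of degree zero. It therefore attains a positive maximum on $\partial W_\tau\setminus\{0\}$ at some point $x$.

Let $V$ be the edge $\{\rho=0\}$ if $\tau>0$ and $x$ lies on it. Otherwise let $V$ be the tangent plane of $\partial W_\tau$ at $x$. By the Neumann condition and the continuity of the gradients, $\nabla Y(x)$ and $\nabla u(x)$ lie in $V$. Differentiating along $V$ at the maximum, we get
\[
\mu\,\nabla Y(x)/Y(x)=-(n-2+\lambda)\,\nabla u(x)/u(x).
\]
Since $x\cdot\nabla u(x)=\mu u(x)\neq0$, it follows that $\nabla Y(x)\cdot\nabla u(x)\neq0$.
\end{proof}

\subsection{Control of the far field by the boundary}

Let $h^*(x'):=-|x'|$. The cone $\R^n_{h^*}$ meets the unit sphere in a cap $\Sigma^*$ larger than a hemisphere. Let $\phi^*$ be a first non-constant Neumann eigenfunction of $\Sigma^*$, extended homogeneously with degree zero. Write its eigenvalue as $\mu^*=\lambda^*(\lambda^*+n-2)$ with $\lambda^*>0$.

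The function $x_1$ has mean zero on $\Sigma^*$, and its product with its outward conormal derivative is negative a.e.\ on $\partial\Sigma^*$. So its Rayleigh quotient is less than $n-1$, and
\[
\gamma:=1-\lambda^*>0 .
\]
Set $Y^*:=|x|^{2-n-\lambda^*}\phi^*$. Fix a radial $\zeta\in C_c^\infty(B_2)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_1$. Then $-\Delta((1-\zeta)Y^*)=g(|x|)\phi^*$ with $g$ supported in $[1,2]$. From now on,
\[
a:=(\mu^*)^{-1}|x|^2g(|x|)\nabla\phi^*
\]
in the cone, and $a:=0$ outside. Integration by parts gives
\begin{equation}\label{source}
\int_{\R^n_{h^*}}a\cdot\nabla\varphi=\int_{\R^n_{h^*}}\nabla\big((1-\zeta)Y^*\big)\cdot\nabla\varphi,\qquad\varphi\in C_c^\infty(\R^n).
\end{equation}

We say that $h\in\cG$ \emph{attains} the state $(\tau,b)$ if the following holds: $h=h^*$ for $|x'|\leq4$; $h=\tau|x_1|$ for large $|x'|$; and the nonzero part of least degree in \eqref{expand} is a positive multiple of $\sum b_iY_i^\tau$.

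\begin{lemma}\label{steer}
Let the states $(\tau_k,b_k)$ and $(\tau_k',b_k')$ converge to the same state $(\tau,b)$. If each $(\tau_k,b_k)$ is attained, then $(\tau_k',b_k')$ is attained for all large $k$.
\end{lemma}

\begin{proof}
Let $\lambda$ and $Y$ be the degree and the multipole of $(\tau,b)$, and set $I:=\{i\mid\lambda_i(\tau)\leq\lambda\}$. For large $k$, the vector $b_k'$ is supported in $I$, and for each $i\notin I$ the number $\lambda_i(\tau_k')$ exceeds the degree of $(\tau_k',b_k')$. It therefore suffices to prescribe the coefficients with $i\in I$.

\emph{Step 1. The linearized problem in the wedge.} For a Lipschitz function $\xi$ on $\R^n$, set
\[
\dot A(\xi):=(\partial_n\xi)\,\mathrm{Id}-e_n\otimes\nabla\xi-\nabla\xi\otimes e_n .
\]
Let $\xi\in C_c^\infty(\{1<|x|<2,\ \rho>0\})$, and let $\dot c_i(\xi)$ be the coefficients in \eqref{expand} of $\psi[\tau|x_1|,-\dot A(\xi)\nabla Y]$. With $u=u_i^\tau$ we have
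\[
\dot A(\xi)\nabla Y\cdot\nabla u=\operatorname{div}\Big(\xi\big((\nabla Y\cdot\nabla u)e_n-\partial_nY\,\nabla u-\partial_nu\,\nabla Y\big)\Big).
\]
Green's formula in $W_\tau\cap B_3$, followed by this identity, gives
\[
\big(2\lambda_i(\tau)+n-2\big)\dot c_i(\xi)=-\int_{W_\tau}\dot A(\xi)\nabla Y\cdot\nabla u
=\int_{\R^{n-1}}(\xi\,\nabla Y\cdot\nabla u)(x',\tau|x_1|)\,dx' .
\]
By Proposition \ref{indep}, we can choose such functions $\xi_j$, $j\in I$, with
\begin{equation}\label{dual}
\dot c_i(\xi_j)=\delta_{ij}\qquad(i,j\in I).
\end{equation}

\emph{Step 2. Deformation of the domain.} Take $h_k$ attaining $(\tau_k,b_k)$, with potential $\psi_k$. We shrink the picture by a dilation and multiply the potential and the source by a positive constant. By \eqref{expand} we can arrange that, in the new variables:
\begin{itemize}
\item the source, and the part of the boundary originally over $\{|x'|\leq4\}$, lie in $B_{1/k}$;
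\item $\Omega_k:=\R^n_{h_k}$ agrees with $W_{\tau_k}$ outside $B_{1/k}$;
\item on $\{|x|>1\}$, the zero extensions of $\psi_k$ and $\nabla\psi_k$ converge to those of $Y$ and $\nabla Y$ in $L^{2^*}$ and $L^2$, respectively.
\end{itemize}
For $s\in\R^I$ with $|s|\leq\sigma$, where $\sigma$ is small, set
\[
\xi:=\sum_{j\in I}s_j\xi_j+(\tau_k'-\tau_k)|x_1|\big(1-\zeta(x/2)\big),\qquad\Phi(x):=x+\xi(x)e_n .
\]
Then $\|\nabla\xi\|_\infty\leq C|s|+o(1)$. Here and below, $o(1)$ tends to zero as $k\to\infty$, uniformly in $s$. The map $\Phi$ is bi-Lipschitz and is the identity on $B_1$. It sends $\Omega_k$ to the domain above $h_{k,s}:=h_k+\xi(\cdot,h_k)$, which agrees with $W_{\tau_k'}$ outside $B_5$. Since $h_k$ has slope at most $1$ where it is modified, $h_{k,s}\in\cG$.

Let $\psi_{k,s}$ be the potential in the new domain with the same source, and write $\psi_{k,s}\circ\Phi=\psi_k+\chi$. With $A:=(\det D\Phi)D\Phi^{-1}D\Phi^{-\mathrm T}$, a change of variables gives
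\[
\int_{\Omega_k}A\nabla\chi\cdot\nabla\varphi=-\int_{\Omega_k}(A-\mathrm{Id})\nabla\psi_k\cdot\nabla\varphi
\]
for all $\nabla\varphi\in L^2(\Omega_k)$. We have $A=\mathrm{Id}$ in $B_1$, and $A=\mathrm{Id}+\dot A(\xi)+O(\|\nabla\xi\|_\infty^2)$. The energy estimate first gives $\|\nabla\chi\|_2\leq C\|\nabla\xi\|_\infty$, and then
\begin{equation}\label{quad}
\Big\|\chi-\sum_{j\in I}s_j\,\psi[h_k,-\dot A(\xi_j)\nabla\psi_k]\Big\|_{L^{2^*}(\Omega_k)}\leq C|s|^2+o(1).
\end{equation}

\emph{Step 3. Exact cancellation.} Let $c(s)\in\R^I$ be the vector of coefficients of $\psi_{k,s}$ in \eqref{expand}. By orthogonality, $c_i(s)$ is the integral of $\psi_{k,s}$ against a multiple of $Y_i^{\tau_k'}$ over $W_{\tau_k'}\cap\{5<|x|<6\}$. It is continuous in $s$ by \eqref{stab}.

After the change of variables $\Phi$, it is the integral of $\psi_k+\chi$ against a function which does not depend on $s$. These functions are uniformly bounded, are supported in $\{4<|x|<7\}$, and converge a.e.\ to the corresponding function for $W_\tau$. By \eqref{stab}, \eqref{dual} and \eqref{quad},
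\[
c(s)=b+s+O(|s|^2)+o(1).
\]
Fixing $\sigma$ small and then taking $k$ large, we obtain
\begin{equation}\label{margin}
|c(s)-b_k'-s|\leq\sigma/2\quad\text{for }|s|\leq\sigma .
\end{equation}
By Brouwer's theorem, $s\mapsto s-c(s)+b_k'$ has a fixed point, at which $c(s)=b_k'$. Undoing the dilation, we get a function which attains $(\tau_k',b_k')$.
\end{proof}

We now raise the degree. We also smooth the boundary and allow a change near the vertex of the cone.

\begin{proposition}\label{gadget}
For every $m$ there are $\epsilon\in(0,1)$ and a family $H_s=H_0+\sum_js_jg_j\in\cG$, $|s|\leq\sigma$, with the following properties.
\begin{enumerate}
\item[(i)] The $g_j$ are finitely many functions in $C_c^\infty(\R^{n-1})$. Each $H_s$ has compact support, is smooth off the origin, and equals $h^*$ for $|x'|\leq3$.
\item[(ii)] Let $d$ be supported in $\{|x'|\leq\epsilon\}$, with $h^*+d\in\cG$. Then for some $s$, the function $\psi=\psi[H_s+d,a]$ satisfies
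\[
|\psi|+|x||\nabla\psi|=O(|x|^{2-n-m})\quad\text{as }|x|\to\infty .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take any compactly supported $h\in\cG$ which equals $h^*$ for $|x'|\leq4$. By \eqref{source}, $\zeta Y^*+\psi[h,a]$ is harmonic in $\R^n_h$. It is not identically zero, because $\nabla Y^*$ is not square integrable near the origin. So the expansion \eqref{expand} is nontrivial, and $h$ attains some state with $\tau=0$. Its degree is an integer $N\geq1$.

By Lemma \ref{steer}, the attained states on any continuous path of states form an open and closed subset of the path. We follow this path.
\begin{enumerate}
\item[(a)] Keeping $\omega=\pi$, rotate $b$ to the mode of type $(N,0)$. This is possible because there are at least two modes of degree $N$, namely of types $(N,0)$ and $(0,N)$.
\item[(b)] Keeping $b$, decrease $\omega$ to $N\pi/(N+1)\geq\pi/2$. The degree $N\pi/\omega$ increases to $N+1$.
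\item[(c)] Keeping $\omega$, rotate $b$ to a mode of type $(0,N+1)$, which has the same degree.
\item[(d)] Keeping $b$, increase $\omega$ to $\pi$. The degree remains $N+1$.
\end{enumerate}
The modes of type $(0,l)$ with $l\geq1$ exist because $n\geq3$. By repetition, a state $(0,b)$ of degree at least $m$ is attained.

Run the proof of Lemma \ref{steer} once more, with both sequences equal to $(0,b)$. After undoing the dilation, we obtain a family $h+\sum s_jg_j\in\cG$. Here $h$ has compact support and equals $h^*$ for $|x'|\leq4$, and the $g_j\in C_c^\infty$ are supported away from the support of $h$. The normalized coefficient vector $c(s)$ satisfies \eqref{margin} with $b_k'=b$.

Let $H_0$ be obtained from $h$ by mollification outside $\{|x'|\leq3\}$, using a cut-off function in $\{3<|x'|<4\}$, where $h$ is smooth. If the mollification is fine enough, the functions $H_s$ and $H_s+d$ belong to $\cG$ and (i) holds. Let $\tilde c(s)$ be the coefficient vector for $H_s+d$, with the same normalization.

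Note that $|d|\leq3\epsilon$. By \eqref{stab} and the compactness of $\{|s|\leq\sigma\}$, we have $\sup_s|\tilde c(s)-c(s)|\leq\sigma/2$ for all such $d$, if $\epsilon$ and $\|H_0-h\|_\infty$ are small. Then $|\tilde c(s)-b-s|\leq\sigma$, and Brouwer's theorem gives $s$ with $\tilde c(s)=b$. For this $s$, all terms of degree less than $m$ in \eqref{expand} vanish. This proves (ii).
\end{proof}

\subsection{Construction of the domain and the vector field}

For $t>0$ set $\zeta_t(x):=\zeta(x/t)$ and $a_t(x):=t^{1-n-\lambda^*}a(x/t)$. By \eqref{source} and scaling,
\begin{equation}\label{two}
\int_{\R^n_{h^*}}\nabla\big((\zeta_R-\zeta_t)Y^*\big)\cdot\nabla\varphi=\int_{\R^n_{h^*}}(a_t-a_R)\cdot\nabla\varphi .
\end{equation}
Fix $e\in C_c^\infty(\Sigma^*)^n$ with $\int_{\Sigma^*}e\cdot\nabla Y^*=1$. Fix also a smooth $G\in\cG$ which vanishes near the origin and equals $h^*$ for $|x'|\geq1$.

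\begin{proof}[Proof of Theorem \ref{large}]
We construct radii $R_k$, smooth functions $h_k\in\cG$ supported in $\{|x'|<R_{k+1}\}$, and fields $f_k$ supported in $B_{R_{k+1}}\setminus B_{R_k}$. They will satisfy $h_k=h_{k-1}$ for $|x'|\leq R_k$. We start with $h_0=0$ and $R_1=1$.

Suppose that $h_{k-1}$ and $R_k$ are given. Choose $\rho>R_k$ so large that $\rho G(\cdot/\rho)$ vanishes for $|x'|\leq R_k$ and its derivatives of orders $2,\dots,k$ are bounded by $1/k$. Set
\[
\hat h:=h_{k-1}+\rho G(\cdot/\rho),\qquad t=t_k:=3\rho .
\]
The domain above $\hat h$ agrees with the cone $\R^n_{h^*}$ outside $B_t$.

Apply Proposition \ref{gadget} with $m=k+1$ and $d:=R^{-1}(\hat h-h^*)(R\,\cdot)$, where $R>\max(\rho/\epsilon,8t)$ will be fixed below. With the resulting $s$, set
\[
h_k:=R\,(H_s+d)(\cdot/R).
\]
This function is smooth and equals $\hat h$ for $|x'|\leq3R$. If $R$ is large, its derivatives of orders $2,\dots,k$ are bounded by $1/k$ for $|x'|\geq R_k$.

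Let $\chi:=\psi[h_k,a_R]$ and $\Psi:=(\zeta_R-\zeta_t)Y^*+\chi$. The domain $\R^n_{h_k}$ agrees with the cone for $t\leq|x|\leq3R$. By \eqref{two} and Proposition \ref{gadget},
\begin{equation}\label{Psi}
\Psi=\psi[h_k,a_t],\qquad|\Psi|+|x||\nabla\Psi|=O(|x|^{1-n-k}).
\end{equation}
Define
\[
f_k(x):=|x|^{-\gamma}e(x/|x|)\big(\zeta_{R/2}(x)-\zeta_{2t}(x)\big).
\]
On its support, $\Psi=Y^*+\chi$. Since $\gamma+\lambda^*=1$,
\[
\int f_k\cdot\nabla Y^*\geq\log\frac R{8t},\qquad
\Big|\int f_k\cdot\nabla\chi\Big|\leq\|f_k\|_2\|a_R\|_2\leq CR^{\frac n2-\gamma}R^{1-\frac n2-\lambda^*}=C .
\]
For $j<k$ we have $|\int f_j\cdot\nabla\Psi|\leq\|f_j\|_2\|a_t\|_2$, which does not depend on $R$. We can therefore fix $R$ so large that
\begin{equation}\label{big}
\int(f_1+\dots+f_k)\cdot\nabla\Psi\geq t^k\|a_t\|_2+1 .
\end{equation}

Finally we choose $S=R_{k+1}>8R$. We require that $h_k$ is supported in $\{|x'|<S\}$, that $\R^n_{h_k}$ agrees with $\R^n_+$ outside $B_{S/2}$, and that for every $q$,
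\begin{equation}\label{tail}
\Big|\int_{\R^n_+}\big(\Psi\nabla q-(q-\bar q)\nabla\Psi\big)\cdot\nabla\zeta_{S/2}\Big|\leq S^{-k}\|\nabla q\|_{L^2(\R^n_+\cap B_S\setminus B_{S/2})}.
\end{equation}
Here $\bar q$ is the mean of $q$ over this half annulus. By \eqref{Psi} and the Poincar\'e inequality, \eqref{tail} holds with $C_kS^{-k-n/2}$ in place of $S^{-k}$, so any large $S$ will do. This completes the induction.

Set $h:=\lim h_k$, $\Omega:=\R^n_h$ and $f:=\sum f_k$. They satisfy the bounds stated in the theorem. Let $f=f_0+\nabla q$ be any Helmholtz decomposition in $\Omega$. Fix $k$, take $\Psi$ from step $k$, and set $\eta:=\zeta_{R_{k+1}/2}$. Since $\Omega$ agrees with $\R^n_{h_k}$ in $B_{R_{k+1}}$, the function $\eta\Psi$ is a test function for $\Omega$. Hence
\begin{align*}
\int_\Omega f\cdot\nabla(\eta\Psi)&=\int_\Omega\nabla q\cdot\nabla(\eta\Psi)\\
&=\int_\Omega\nabla\Psi\cdot\nabla\big(\eta(q-\bar q)\big)+\int_\Omega\big(\Psi\nabla q-(q-\bar q)\nabla\Psi\big)\cdot\nabla\eta .
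\end{align*}
The left hand side is the integral in \eqref{big}. By \eqref{Psi}, the first term in the last line equals $\int a_{t_k}\cdot\nabla q$. Using \eqref{tail}, we obtain
\[
t_k^k\|a_{t_k}\|_2+1\leq\|a_{t_k}\|_2\|\nabla q\|_{L^2(\Omega\cap B_{2t_k})}+R_{k+1}^{-k}\|\nabla q\|_{L^2(\Omega\cap B_{R_{k+1}})} .
\]
Thus, for every $k$,
\[
\|\nabla q\|_{L^2(\Omega\cap B_{2t_k})}\geq t_k^k\qquad\text{or}\qquad\|\nabla q\|_{L^2(\Omega\cap B_{R_{k+1}})}\geq R_{k+1}^k .
\]
Since $t_k$ and $R_k$ tend to infinity, $\nabla q$ does not have polynomial growth. As $f$ is bounded, neither does $f_0$.
\end{proof}

\end{document}
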